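\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ff}{\mathbf f}
\newcommand{\what}{\widehat}

\begin{document}

\title[Perturbations of local domains: a short proof]{A short proof of the perturbation theorems for Noetherian local domains}
\author{Claude}
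\date{Autonomous unpublished manuscript}

\begin{abstract}
Duc, Nguyen and Quy proved that integrality, normality and reducedness of a quotient $R/(a)$ survive small perturbations of $a$, for certain factorial local rings and complete intersections $R$. Their proof uses strong Artin approximation, local Bertini theorems and the finite determinacy of isolated singularities. We give a short proof that uses none of these. The factorial cases follow from Chevalley's lemma, and the complete intersection cases from the Jacobian criterion and Nakayama's lemma. The second argument also shows that normality and reducedness are stable under perturbations for every excellent local ring containing a field.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm)$ be a noetherian local ring. A property $\mathcal P$ of local rings is called \emph{stable under perturbations} for $R$ if, whenever $a\in\mm$ is a regular element and $R/(a)$ has $\mathcal P$, there is an $N\ge 1$ such that $R/(a+\delta)$ has $\mathcal P$ for every $\delta\in\mm^N$. The subject goes back to Samuel \cite{S56}, who showed that terms of high order do not affect the isomorphism class of an isolated formal hypersurface singularity. For other singularities the isomorphism class may change, and one asks what is retained. There are answers for homology of complexes \cite{E74}, regular sequences \cite{HT97}, Hilbert functions \cite{MQS20, ST96} and $F$-singularities \cite{DS24}.

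Following a problem raised by Duarte, Duc, Nguyen and Quy \cite{DNQ} considered integrality (being a domain), normality and reducedness. They found that each can be unstable for a regular local ring that is not complete, and asked the following.

\begin{question}[{\cite[Question 1.1]{DNQ}}]
\label{quest}
Are integrality, normality and reducedness stable under perturbations for all complete noetherian local rings?
\end{question}

The purpose of this note is to give a simpler proof of their main result.

\begin{maintheorem}[Duc--Nguyen--Quy]
Let $R$ be a noetherian local ring.
\begin{enumerate}[\quad \rm (1)]
\item If $R$ is excellent, factorial and Henselian, then integrality is stable under perturbations for $R$ \textup{(}Theorem \ref{thm_domain}\textup{)}.
\item If $R$ is an excellent complete intersection containing a field of characteristic zero, then normality is stable under perturbations for $R$ \textup{(}Theorem \ref{thm_CI}\textup{)}.
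\item If $R$ is as in \textup{(2)}, or is factorial and Nagata, then reducedness is stable under perturbations for $R$ \textup{(}Theorems \ref{thm_CI} and \ref{thm_Nagata}\textup{)}.
\end{enumerate}
\end{maintheorem}

The only earlier proof we know is that of \cite{DNQ}. There, the two factorial cases are deduced from strong Artin approximation, which for excellent Henselian rings rests on Popescu's desingularization theorem. The complete intersection cases go by induction on the dimension. The inductive step takes a generic hyperplane section, and needs two Bertini-type theorems, flat ascent of complete intersections and deformation of Serre's conditions. The base case is the finite determinacy theorem of Greuel and Pham \cite{GP19}.

We replace these tools by two observations.
\begin{enumerate}[\quad \rm (a)]
\item Modulo $a$, the element $a+\delta$ is small, while none of its proper divisors is. Measuring size by valuations, which Chevalley's lemma allows, excludes the unwanted factorizations of $a+\delta$. This settles both factorial cases at once, and no equation has to be solved.
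\item For a complete intersection, Serre's condition $(R_\nu)$ is a lower bound on the height of the Jacobian ideal. By Nakayama's lemma, this height cannot drop under a small perturbation. There is no induction, and no isomorphism has to be constructed.
\end{enumerate}
We use no result of \cite{DNQ}, and no cited result about perturbations or approximate solutions. The facts we quote are classical, and the principal ones are stated in Section \ref{sect_background}.

Both observations have antecedents. The comparison of valuations with the adic topology in (a) is the easy, qualitative part of the theorem of Izumi \cite{Iz85} and Rees \cite{Re89}. The closest work is that of Rond \cite{Ro06}, who used Izumi's theorem to bound the Artin functions of polynomials such as $XY+\sum f_iZ_i$; we need no such bounds. The semicontinuity of height in (b) is well known, see \cite{E74, HT97} and \cite[Lemma 3]{ST96}, and we include its proof. Ma, Quy and Smirnov \cite[Theorem 4.6]{MQS20} bounded the dimension of the non-Cohen--Macaulay locus of a perturbation, and Cuong, Nhan and Linh \cite{CNL26} did so for the non-sequentially Cohen--Macaulay locus. Duarte \cite[Theorem C]{Du22} treated the conditions $(S_\nu)$, under hypotheses on equidimensionality and Hilbert functions. Observation (b) is a counterpart of these results for the singular locus.

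Argument (b) works in every characteristic, and with the Auslander--Buchsbaum formula it applies beyond complete intersections.

\begin{theorem}[see Theorem \ref{thm_general}]
Normality and reducedness are stable under perturbations for every excellent local ring containing a field.
\end{theorem}

For rings containing a field, this answers the normal and reduced parts of Question \ref{quest}, as well as \cite[Question 3.7]{DNQ}. We do not address the rest of Question \ref{quest}. The Main Theorem is proved in Section \ref{sect_perturbations}; the extension, on which it does not depend, comes at the end of that section.

\section{Background}
\label{sect_background}

All rings are commutative and noetherian. We write $\what A$ for the completion of a local ring $A$, $\edim A$ for its embedding dimension, and $\kappa(P)$ for the residue field at a prime $P$. The unit ideal has height $\infty$. For excellent, Nagata and Henselian rings we refer to \cite{Mat80, Stacks}; each of these properties passes to quotients.

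A ring $A$ satisfies $(R_\nu)$ if $A_\pp$ is regular whenever $\dim A_\pp\le\nu$, and $(S_\nu)$ if $\depth A_\pp\ge\min\{\nu,\dim A_\pp\}$ for all $\pp$. By Serre's criteria \cite[\S 23]{Mat86}, reducedness amounts to $(R_0)$ and $(S_1)$, and normality to $(R_1)$ and $(S_2)$.

If a local ring $R$ contains a field, Cohen's theorem presents $\what R$ as $S/I$, where $S$ is a power series ring over the residue field. Then $R$ is a \emph{complete intersection} if and only if $I$ is generated by a regular sequence \cite[Theorem 2.3.3]{BH98}. Such rings are Cohen--Macaulay.

The factorial cases rely on two standard facts.

\begin{lemma}[Chevalley {\cite[Lemma 7]{Ch43}}]
\label{lem_Chevalley}
Let $(A,\mm)$ be a complete local ring and $I_1\supseteq I_2\supseteq\cdots$ a chain of ideals with zero intersection. Then every power of $\mm$ contains some $I_k$.
\end{lemma}

\begin{lemma}
\label{lem_valuation}
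For every prime $\pp$ of a local ring $(R,\mm)$ there is a map $v\colon R\to\mathbb Z_{\ge0}\cup\{\infty\}$ with
\[
v(xy)=v(x)+v(y),\quad v(x+y)\ge\min\{v(x),v(y)\},\quad v^{-1}(\infty)=\pp,\quad v\ge 1\text{ on }\mm.
\]
\end{lemma}

\begin{proof}
If $\pp\ne\mm$, use a discrete valuation ring dominating $R/\pp$ \cite[Tag 00PH]{Stacks}. If $\pp=\mm$, use the trivial valuation of $R/\mm$.
\end{proof}

The hypotheses ``excellent'', ``Nagata'' and ``Henselian'' serve only to pass to the completion, by the next classical lemma.

\begin{lemma}
\label{lem_completion}
Let $A$ be a local ring.
\begin{enumerate}[\quad \rm (i)]
\item If $A$ is excellent, then each of $(R_\nu)$ and $(S_\nu)$ holds for $A$ if and only if it holds for $\what A$.
\item If $A$ is Nagata and reduced, then $\what A$ is reduced.
\item If $A$ is an excellent Henselian domain, then $\what A$ is a domain.
\end{enumerate}
\end{lemma}

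\begin{proof}
Part (i) is \cite[Theorem 23.9]{Mat86}, since $A\to\what A$ is flat with regular fibers. For (ii), see \cite[Theorem 70]{Mat80} or \cite[Tag 07NZ]{Stacks}. In (iii), the normalization $B$ of $A$ is finite over $A$ by excellence. As $A$ is Henselian, $B$ is a product of local rings, and being a domain, it is local. By (i), the local ring $\what B$ is normal, hence a domain. By flatness, $\what A$ embeds in $B\otimes_A\what A=\what B$.
\end{proof}

Finally we recall the Jacobian criterion. Let $S=K[\![y_1,\ldots,y_s]\!]$, where $K$ is a field, and let $\nn$ be its maximal ideal. Given a sequence $\ff=f_1,\ldots,f_c$ in $S$, form the matrix $(Df_j)$, with one row for each derivation $D\colon S\to S$. Let $\Delta_k(\ff)$ be the ideal generated by its $k\times k$ minors, and let $\rho_P(\ff)$ be its rank over $\kappa(P)$. Thus $\rho_P(\ff)<k$ if and only if $\Delta_k(\ff)\subseteq P$. The Leibniz rule gives $D(\nn^{t+1})\subseteq\nn^t$ for all $D$, so
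\begin{equation}
\label{eq_minors}
\ff'\equiv\ff \pmod{\nn^{t+1}}\quad\Longrightarrow\quad (\ff)+\Delta_k(\ff)\subseteq(\ff')+\Delta_k(\ff')+\nn^t .
\end{equation}

\begin{lemma}[Jacobian criterion \cite{Nag57}]
\label{lem_Jacobian}
For every prime $P\supseteq(\ff)$ of $S$,
\[
\edim\,(S/(\ff))_P=\Ht P-\rho_P(\ff).
\]
\end{lemma}

\begin{proof}
The $\kappa(P)$-vector space $V=PS_P/P^2S_P$ has dimension $h=\Ht P$, and the left side is the codimension of the span of the $f_j$ in $V$. Each derivation $D$ induces a linear form $g\mapsto Dg \bmod PS_P$ on $V$, and it suffices to show that these forms span the dual of $V$. In other words, we need $g_1,\ldots,g_h\in P$ and derivations $D_1,\ldots,D_h$ of $S$ with $\det(D_ig_j)\notin P$. Their existence over any field is Nagata's theorem \cite[Theorem 30.10]{Mat86}.

Here is the usual proof in characteristic zero, the only case needed for the Main Theorem. Let $d=s-h$. After a linear change of variables, $y_1,\ldots,y_d$ is a system of parameters of $S/P$, so that $S/P$ is a finite extension of $T=K[\![y_1,\ldots,y_d]\!]$. For $j>d$, choose a nonzero $F_j\in T[Y]$ of least degree with $F_j(y_j)\in P$. It is not constant, so $F_j'\ne0$, and $F_j'(y_j)\notin P$ by minimality. The $h\times h$ matrix $(\partial F_j(y_j)/\partial y_i)_{i,j>d}$ is therefore diagonal, with determinant outside $P$.
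\end{proof}

\section{Perturbations of domains, normal rings and reduced rings}
\label{sect_perturbations}

We begin with integrality.

\begin{theorem}
\label{thm_domain}
Integrality is stable under perturbations for every excellent factorial Henselian local ring.
\end{theorem}

The argument is contained in the next proposition, which will also give reducedness for factorial Nagata rings.

\begin{proposition}
\label{prop_factor}
Let $(R,\mm)$ be a local ring and $0\ne a\in\mm$, and assume that $\what R/(a)$ is reduced. There is an $N\ge1$ such that for all $\delta\in\mm^N$:
\begin{enumerate}[\quad \rm (i)]
\item $a+\delta$ is not of the form $b^2c$ with $b\in\mm$ and $c\in R$;
\item if $\what R/(a)$ is a domain, then $a+\delta$ is not of the form $bc$ with $b,c\in\mm$.
\end{enumerate}
\end{proposition}

\begin{proof}
Such factorizations persist in $\what R$, so we may assume that $R$ is complete. Fix $n$ with $a\notin\mm^n$. Apply Lemma \ref{lem_valuation} to the minimal primes of $(a)$ to get $v_1,\ldots,v_r$, and set
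\[
I_k=\{x\in R\mid v_i(x)\ge k\text{ for all }i\}.
\]
These ideals decrease, and their intersection is $\sqrt{(a)}=(a)$. By Lemma \ref{lem_Chevalley} for $R/(a)$, there is a $k\ge n$ with $I_k\subseteq(a)+\mm^n$. Let $N=2k$ and $\delta\in\mm^N$. Then
\begin{equation}
\label{eq_key}
v_i(a+\delta)\ge 2k\ \text{ for all }i,\qquad\text{and}\qquad a+\delta\notin\mm I_k.
\end{equation}
The first assertion holds because $v_i(a)=\infty$. If the second failed, we would have $a\in a\mm+\mm^n$. Then $(1-u)a\in\mm^n$ for some $u\in\mm$, contrary to the choice of $n$.

(i) If $a+\delta=b^2c$ with $b\in\mm$, then $2v_i(bc)\ge v_i(b^2c)\ge2k$ for all $i$. So $a+\delta=b\cdot bc\in\mm I_k$, contradicting \eqref{eq_key}.

(ii) Here $r=1$. If $a+\delta=bc$ with $b,c\in\mm$, then $v_1(b)+v_1(c)\ge2k$. So one of $b,c$ lies in $I_k$, and again $a+\delta\in\mm I_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_domain}]
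Let $a\in\mm$ be a regular element such that $R/(a)$ is a domain. Then $\what R/(a)$ is a domain by Lemma \ref{lem_completion}(iii). By Proposition \ref{prop_factor}(ii), there is an $N$ such that every element of $a+\mm^N$ is irreducible. As $R$ is factorial, these elements are prime.
\end{proof}

We turn to complete intersections, where the characteristic of the field can be arbitrary.

\begin{theorem}
\label{thm_CI}
Let $(R,\mm)$ be an excellent local complete intersection containing a field. For each $\nu\ge0$, the condition $(R_\nu)$ is stable under perturbations for $R$. So are normality and reducedness.
\end{theorem}

Besides the Jacobian criterion, the proof needs only the following well-known lemma.

\begin{lemma}
\label{lem_height}
Let $(R,\mm)$ be a local ring and $(S,\nn)$ a regular local ring.
\begin{enumerate}[\quad \rm (i)]
\item If $a\in\mm$ is a regular element, then so is every element of $a+\mm^N$ for $N\gg0$.
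\item For every ideal $J$ of $S$ there is a $t\ge1$ such that $\Ht J'\ge\Ht J$ for all ideals $J'$ with $J\subseteq J'+\nn^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Krull's intersection theorem, for $N\gg0$ we have $a\notin\pp+\mm^N$ for each of the finitely many associated primes $\pp$ of $R$.

(ii) If $J=S$, take $t=1$. Otherwise let $d=\dim S/J$, and choose $x_1,\ldots,x_d\in\nn$ and $t$ with $\nn^{t-1}\subseteq J+(x_1,\ldots,x_d)$. Then $\nn^{t-1}\subseteq J'+(x_1,\ldots,x_d)+\nn^t$, and Nakayama's lemma gives $\nn^{t-1}\subseteq J'+(x_1,\ldots,x_d)$. Hence $J'=S$ or $\dim S/J'\le d$. In both cases $\Ht J'\ge\dim S-d=\Ht J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_CI}]
Write $\what R=S/(f_1,\ldots,f_{c-1})$, where $(S,\nn)$ is a power series ring over a field and the $f_j$ form a regular sequence. Let $b\in\mm$ be any regular element, and $g\in\nn$ a lift of $b$. Put
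\[
\ff=f_1,\ldots,f_{c-1},g\qquad\text{and}\qquad J(g)=(\ff)+\Delta_c(\ff).
\]
The sequence $\ff$ is regular, so $(S/(\ff))_P$ has dimension $\Ht P-c$ for every prime $P\supseteq(\ff)$. By Lemma \ref{lem_Jacobian}, this local ring is singular exactly when $P\supseteq J(g)$. Since $S/(\ff)$ is the completion of $R/(b)$, Lemma \ref{lem_completion}(i) yields
\begin{equation}
\label{eq_Rnu}
R/(b)\text{ satisfies }(R_\nu)\quad\Longleftrightarrow\quad\Ht J(g)>c+\nu.
\end{equation}

Now let $a\in\mm$ be a regular element such that $R/(a)$ satisfies $(R_\nu)$, and let $g$ lift $a$. Take $t$ as in Lemma \ref{lem_height}(ii) for $J(g)$, and take $N>t$ such that all elements of $a+\mm^N$ are regular. Any $\delta\in\mm^N$ lifts to some $\varepsilon\in\nn^N$, and $J(g)\subseteq J(g+\varepsilon)+\nn^t$ by \eqref{eq_minors}. Therefore
\[
\Ht J(g+\varepsilon)\ge\Ht J(g)>c+\nu,
\]
and $R/(a+\delta)$ satisfies $(R_\nu)$ by \eqref{eq_Rnu}.

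The rings $R/(a)$ and $R/(a+\delta)$ are Cohen--Macaulay. For them, normality is equivalent to $(R_1)$ and reducedness to $(R_0)$, which gives the last assertion.
\end{proof}

It remains to treat reducedness for factorial rings.

\begin{theorem}
\label{thm_Nagata}
Reducedness is stable under perturbations for every factorial Nagata local ring.
\end{theorem}

\begin{proof}
Let $a\in\mm$ be a regular element such that $R/(a)$ is reduced. Then $\what R/(a)$ is reduced by Lemma \ref{lem_completion}(ii). By Proposition \ref{prop_factor}(i), there is an $N$ such that every element of $a+\mm^N$ is square-free. As $R$ is factorial, each of these elements generates a radical ideal.
\end{proof}

This completes the proof of the Main Theorem. We end by removing the complete intersection hypothesis from its parts (2) and (3). The only change is that the single inequality \eqref{eq_Rnu} becomes a finite list of inequalities.

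\begin{theorem}
\label{thm_general}
Let $(R,\mm)$ be an excellent local ring containing a field, and let $\nu\ge0$. The property of satisfying both $(R_\nu)$ and $(S_{\nu+1})$ is stable under perturbations for $R$. In particular, so are reducedness and normality.
\end{theorem}

\begin{proof}
Call this property $\mathcal P$. By the definitions, a ring $A$ has $\mathcal P$ if and only if $\depth A_\pp>\nu$ whenever $A_\pp$ is singular. By Lemma \ref{lem_completion}(i), we may assume that $R=S/I$, where $S=K[\![y_1,\ldots,y_s]\!]$ and $I=(f_1,\ldots,f_{c-1})$ is now any proper ideal. For a prime $P\supseteq I$, set
\[
e(P)=1+\pd_{S_P}R_P\in\{1,\ldots,s+1\}.
\]
For $1\le k\le s+1$, let $E_k$ be the annihilator of $\bigoplus_{i\ge k-1}\Ext^i_S(R,S)$. Then $P\supseteq E_k$ if and only if $e(P)\ge k$.

Let $b\in\mm$ be a regular element with lift $g\in\nn$. Put $A=R/(b)$, $\ff=f_1,\ldots,f_{c-1},g$, and
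\[
J_k(g)=E_k+(\ff)+\Delta_k(\ff).
\]
For a prime $P\supseteq(\ff)$, the Auslander--Buchsbaum formula gives
\[
\depth A_P=\depth R_P-1=\Ht P-e(P).
\]
A local ring is singular exactly when its embedding dimension exceeds its depth. So by Lemma \ref{lem_Jacobian}, $A_P$ is singular if and only if $\rho_P(\ff)<e(P)$. We claim that
\begin{equation}
\label{eq_general}
A\text{ has }\mathcal P\quad\Longleftrightarrow\quad \Ht J_k(g)>k+\nu\ \text{ for }1\le k\le s+1.
\end{equation}
Suppose that $A$ has $\mathcal P$ and $P\supseteq J_k(g)$. Then $\rho_P(\ff)<k\le e(P)$, so $A_P$ is singular and $\Ht P=e(P)+\depth A_P>k+\nu$. Conversely, suppose that the inequalities hold and $A_P$ is singular. Then $P\supseteq J_k(g)$ for $k=e(P)$, so $\depth A_P=\Ht P-k>\nu$. This proves the claim.

Now let $g$ lift a regular element $a\in\mm$ such that $R/(a)$ has $\mathcal P$. Choose one $t$ that works in Lemma \ref{lem_height}(ii) for all the ideals $J_k(g)$, and $N>t$ such that all elements of $a+\mm^N$ are regular. Lift $\delta\in\mm^N$ to $\varepsilon\in\nn^N$. Since $E_k$ does not depend on $g$, \eqref{eq_minors} gives $J_k(g)\subseteq J_k(g+\varepsilon)+\nn^t$. Hence $\Ht J_k(g+\varepsilon)\ge\Ht J_k(g)$ for all $k$, and $R/(a+\delta)$ has $\mathcal P$ by \eqref{eq_general}.
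\end{proof}

\end{document}
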